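\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSP}{\mathcal{S}_{PV}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\IC}{I_f^{CKZ}}
\newcommand{\IP}{I_f^{PV}}

\begin{document}
\title{Superadditive $f$-divergences: a characterization, with applications to lossy compression and generalization error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Masiha, Gohari and Yassaee derived single-letter bounds on tail probabilities, compression rates and generalization error from $f$-divergences for which $1/f''$ is concave. We find the exact range of the underlying inequalities, assuming only that $f$ is convex. (i) Superadditivity of the $f$-divergence, superadditivity of mutual $f$-information and single-letterization of the $f$-rate-distortion function with letter-dependent distortions are each equivalent to one explicit inequality in three real variables. (ii) Supermodularity is equivalent to concavity of $1/f''$, which is a strictly stronger condition. (iii) A second explicit inequality characterizes superadditivity of the Polyanskiy--Verd\'u $f$-information. Results (ii) and (iii) answer two questions of those authors. The larger class also gives better bounds. For a uniform source on a large alphabet with Hamming distortion, it yields the asymptotically exact rate at every fixed blocklength, while the best bound with concave $1/f''$ can be too small by a factor arbitrarily close to two.
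\end{abstract}

\section{Introduction}

Every $f$-divergence \cite{AS,Cs} obeys the data processing inequality, and Ziv and Zakai \cite{ZZ} used this to sharpen converse bounds at blocklength one. At larger blocklengths one also needs a substitute for the chain rule. Masiha, Gohari and Yassaee \cite{MGY} found one for the class $\cF$ of functions such that $f''>0$ and $1/f''$ is concave. They proved that for $f\in\cF$ the divergence $D_f$ is \emph{supermodular}:
\begin{equation}\label{eq:supermod}
D_f(P_{123}\|Q_1Q_2Q_3)+D_f(P_3\|Q_3)\ge D_f(P_{13}\|Q_1Q_3)+D_f(P_{23}\|Q_2Q_3)
\end{equation}
for all $P_{123}\ll Q_1Q_2Q_3$. With a trivial third coordinate, this says that $D_f$ is \emph{superadditive}:
\begin{equation}\label{eq:superadd}
D_f(P_{12}\|Q_1Q_2)\ge D_f(P_1\|Q_1)+D_f(P_2\|Q_2).
\end{equation}
They deduced the \emph{$AB$-property} of mutual $f$-information,
\begin{equation}\label{eq:AB}
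I_f(A,B;C)\ge I_f(A;C)+I_f(B;C)\qquad\text{for independent $A$ and $B$,}
\end{equation}
and from it single-letter bounds for lossy compression and generalization error. In \cite[Section 7]{MGY} they ask whether $f\in\cF$ is necessary for \eqref{eq:supermod}, and whether the $f$-information of Polyanskiy and Verd\'u \cite{PV} satisfies \eqref{eq:AB}.

We characterize each of these properties. Our contributions are the following.
\begin{itemize}
\item We define a class $\cS$ by a pointwise inequality. Membership in $\cS$ is necessary and sufficient for \eqref{eq:superadd}, for the $AB$-property of $D_f(P_{AC}\|P_AP_C)$, and for single-letterization of the $f$-rate-distortion function with letter-dependent distortions (Theorems \ref{thm:main}, \ref{thm:ckz} and \ref{thm:rd}).
\item We show that \eqref{eq:supermod} forces $f\in\cF$, with no smoothness assumed (Theorem \ref{thm:supermod}), and that $\cS$ is strictly larger than $\cF$ (Proposition \ref{prop:stair}).
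\item We determine all $f$ for which the Polyanskiy--Verd\'u information has the $AB$-property (Theorem \ref{thm:pv}). It fails for $u^\alpha-1$ for every $\alpha\in(1,2]$, but Shannon's information is not the only case in which it holds.
\item We extend the compression and generalization bounds of \cite{MGY}, and their tail bound for independent sums, to $\cS$. For a $q$-ary source, the resulting lower bound on the number of codewords can beat the bounds from all of $\cF$ by a power of $q$, and it has the optimal exponent (Theorem \ref{thm:qary}).
\end{itemize}

Sections \ref{sec:div} and \ref{sec:info} treat divergences and mutual information. Sections \ref{sec:lossy} and \ref{sec:gen} contain the applications to compression and learning, and Section \ref{sec:future} lists what remains open. All proofs are in Section \ref{sec:proofs}.

\subsection{Related work}
The class $\cF$ comes from the tensorization of $\Phi$-entropies \cite{LO}. It is also the standing assumption in work on $\Phi$-ribbons \cite{BG,WG}, and it is the most general sufficient condition for \eqref{eq:superadd} that we know of. For smooth $\Phi$, tensorization of the $\Phi$-entropy is known to be equivalent to concavity of $1/\Phi''$; see Chafa\"i \cite{Ch}. The new part of Theorem \ref{thm:supermod} is therefore that smoothness is automatic. Inequality \eqref{eq:superadd} behaves differently because it involves only functions of mean one.

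Lacker \cite{La} studies a stronger, chain-rule form of superadditivity through duality with risk measures. Cruz, Calmon and Yu \cite{CCY} classify the $f$-divergences that satisfy an exact formula on pairs of product measures. The papers \cite{AZ,AG} concern subadditivity under conditionally independent observations, which is a different inequality from \eqref{eq:AB}.

Our necessity proofs use a separation argument (Lemma \ref{lem:sep}) known in the economics of risk as the diffidence theorem. Gollier and Kimball \cite{GK} developed it to turn conditions on risks, including pairs of independent risks, into pointwise inequalities. The case $\nu_1=\nu_2=0$ of Lemma \ref{lem:shift} is an analogue of the proper risk aversion of Pratt and Zeckhauser \cite{PZ}.

\subsection{Notation and preliminaries}
Let $f:(0,\infty)\to\mathbb R$ be convex with $f(1)=0$. Put $f(0)=f(0^+)$, and let $D_f(P\|Q)=\E_Q f(dP/dQ)$ for $P\ll Q$. We write $f'$ for the right derivative and $\partial f$ for the subdifferential. Adding a multiple of $u-1$ to $f(u)$ does not change $D_f$, so we assume $f'(1)=0$, and hence $f\ge0$. We exclude $f\equiv0$ and call such an $f$ a \emph{generator}. Define
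\[
k(u)=uf'(u)-f(u),\qquad T_u(z)=f(u)+f'(u)(z-u)=zf'(u)-k(u).
\]
Thus $T_u\le f$ is a tangent line at $u$. We say that $f''(1)$ exists if $f'(u)/(u-1)$ has a finite limit as $u\to1$. The generator of the KL divergence is $\Lambda(u)=u\ln u-u+1$. We use joint convexity and the data processing inequality for $D_f$ freely \cite[Chapter 7]{PW}.

Alphabets are finite throughout. Since $D_f$ is the supremum of its values on finite partitions \cite[Chapter 7]{PW}, inequality \eqref{eq:superadd} on finite alphabets implies \eqref{eq:superadd} on general ones.

\section{$f$-divergence}\label{sec:div}

\subsection{Superadditive $f$-divergences}

\begin{definition}
If $c=f''(1)$ exists, set
\[
\Delta_f(z,u,v)=f(z)-T_u(z)-T_v(z)+c(u-1)(v-1).
\]
Let $\cS$ be the class of generators for which $f''(1)$ exists and $\Delta_f(z,u,v)\ge0$ for all $z,u,v>0$.
\end{definition}

Taking $z=u=v$ shows that every $f\in\cS$ satisfies
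\begin{equation}\label{eq:quad}
0\le f(u)\le c(u-1)^2 .
\end{equation}
In particular, $c>0$ and $f(0)<\infty$.

\begin{theorem}\label{thm:main}
For any generator $f$, the divergence $D_f$ is superadditive if and only if $f\in\cS$.
\end{theorem}
The proof is in Section \ref{pf:main}.

\begin{example}
For $f(u)=(u-1)^2$ we have $\Delta_f=(z-u-v+1)^2$. For the KL divergence,
\begin{equation}\label{eq:KL}
\Delta_\Lambda(z,u,v)=uv\,\Lambda\Big(\frac{z}{uv}\Big)\ge(\sqrt z-\sqrt{uv})^2,
\end{equation}
where the inequality follows from $\ln\sqrt t\ge1-1/\sqrt t$.
\end{example}

\subsection{Supermodular $f$-divergences}

\begin{theorem}\label{thm:supermod}
For any generator $f$, the divergence $D_f$ is supermodular if and only if $f\in\cF$.
\end{theorem}

In particular, $\cF\subseteq\cS$. The next family shows that the inclusion is strict. It is modelled on the superadditive rounding functions of integer programming.

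\begin{proposition}\label{prop:stair}
For all $b\ge4$ and $\rho\ge2$, the function
\begin{equation}\label{eq:stair}
f_{b,\rho}(u)=\Lambda(u)+2\Lambda\Big(\frac{1+u}{2}\Big)+\frac{b}{200}\sum_{j\ge1}(u-b\rho^j)_+
\end{equation}
belongs to $\cS\setminus\cF$.
\end{proposition}
The proofs are in Sections \ref{pf:supermod} and \ref{pf:stair}.

\begin{remark}
It is stated without proof in \cite[Section 7]{MGY} that \eqref{eq:supermod} is equivalent to \eqref{eq:superadd}, written there in the form \eqref{eq:Z} below. Theorem \ref{thm:supermod} and Proposition \ref{prop:stair} show that the two are not equivalent. The theorems of \cite{MGY} do not rely on this statement.
\end{remark}

\subsection{Application}
For $f\in\cS$ and $t\ge1$, put
\begin{equation}\label{eq:h}
h_f(t)=\frac{f(t)}{t}+\Big(1-\frac1t\Big)f(0)=f(0)+\int_0^1f'(tx)\,dx .
\end{equation}
The following Sanov-type bound extends the case of independent summands in \cite[Theorem 2]{MGY} from $\cF$ to $\cS$. It is proved in Section \ref{pf:cor}.

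\begin{corollary}\label{cor:sanov}
Let $X_1,\dots,X_n$ be real and i.i.d.\ with law $P$, and let $\gamma=\mathbb P[\frac1n\sum_iX_i\ge\delta]>0$. For every $f\in\cS$,
\[
h_f(1/\gamma)\ge n\inf_{Q:\ \E_Q X\ge\delta}D_f(Q\|P).
\]
\end{corollary}

\section{$f$-information}\label{sec:info}

Following the notation of \cite{MGY}, the two standard notions \cite{ZZ,PV} are
\[
\IC(A;C)=D_f(P_{AC}\|P_AP_C),\qquad \IP(A;C)=\inf_{Q_C\gg P_C}D_f(P_{AC}\|P_AQ_C).
\]
By data processing, $Q_C$ may be restricted to the support of $P_C$. Both notions obey data processing, and both are convex in $P_{C|A}$ for fixed $P_A$ \cite[Theorems 3 and 4]{MGY}.

\begin{theorem}\label{thm:ckz}
$\IC$ has the $AB$-property if and only if $f\in\cS$.
\end{theorem}

For $\IP$, the optimization over $Q_C$ leads to one extra term in the criterion.

\begin{definition}
Let $\cSP$ be the class of generators for which $c=f''(1)$ exists and is positive, and
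\begin{equation}\label{eq:PV}
c\,\Delta_f(z,u,v)\ge\kappa(u)\kappa(v)\quad\text{for all }z,u,v>0,\qquad\text{where }\kappa(u)=k(u)-c(u-1).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:pv}
$\IP$ has the $AB$-property if and only if $f\in\cSP$. Moreover, $\cSP\subset\cS$, and every $f\in\cSP$ satisfies
\begin{equation}\label{eq:growth}
c\Lambda(u)\le f(u)\le2c\Lambda(u),\qquad u\ge1 .
\end{equation}
\end{theorem}
The proofs are in Sections \ref{pf:ckz} and \ref{pf:pv}. After expanding and dividing by $c$, condition \eqref{eq:PV} reads
\begin{equation}\label{eq:PV2}
z\big(f'(u)+f'(v)\big)-f(z)\le uk(v)+vk(u)-\frac{k(u)k(v)}{c}.
\end{equation}

\begin{example}
By \eqref{eq:growth}, the $AB$-property of $\IP$ fails for $u^\alpha-1$ whenever $1<\alpha\le2$, although these divergences are supermodular. For an explicit case with $\alpha=2$, let $A,B$ be independent uniform bits, and let $C$ be a bit with $\mathbb P[C=1|A,B]=(A+B)/4$. By Cauchy--Schwarz, $\IP(A;C)=\big(\sum_j(\E P_{C|A}(j|A)^2)^{1/2}\big)^2-1$. Hence
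\[
\IP(A,B;C)=\frac{\sqrt{228}-10}{32}<0.16<\frac{\sqrt{185}-11}{16}=\IP(A;C)+\IP(B;C).
\]
\end{example}

\begin{example}
For $f=\Lambda$ we have $\kappa=0$, so $\Lambda\in\cSP$. For another member, define $f$ by
\[
f\big((1+s)e^s\big)=s^2e^s,\qquad s>-1 .
\]
At $u=(1+s)e^s$ we have $f'(u)=s$ and $k(u)=se^s$, and $c=1/2$. With $v=(1+t)e^t$ and $\sigma=s+t$, inequality \eqref{eq:PV2} becomes $f(z)\ge z\sigma-\sigma e^\sigma$. For $\sigma>-1$ the right side is a tangent line of $f$. For $\sigma\le-1$ it is at most $-z+1/e$, which is the limit of these tangents as $\sigma\downarrow-1$. So $f\in\cSP$. Since $f(u)/\Lambda(u)\to1=2c$ as $u\to\infty$, both constants in \eqref{eq:growth} are sharp.
\end{example}

\begin{remark}\label{rem:third}
A third notion, $\inf_{Q_C}\{D_f(P_{AC}\|P_AQ_C)-D_f(P_C\|Q_C)\}$, is also studied in \cite{MGY}. Its $AB$-property does not force $f\in\cS$. Indeed, for $u\ln u+|u-1|$ it equals Shannon's information: the first summand contributes $I(A;C)$ for every $Q_C$, and the nonnegative contribution of the second vanishes as $Q_C$ tends to a point mass.
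\end{remark}

\section{Lossy compression with superadditive $f$-divergences}\label{sec:lossy}

For a source $X$ and a real-valued distortion function $d$, let
\[
\RR_f(D)=\inf\big\{\IC(X;\hat X):\ \E d(X,\hat X)\le D\big\},
\]
where the infimum is over $P_{\hat X|X}$. We write $\RR_{f,i}$ for this function when the source is $X_i$ and the distortion is $d_i$. Let $\bar h_f$ be the least concave nondecreasing majorant of $h_f$ on $[1,\infty)$. It is finite for $f\in\cS$, since \eqref{eq:quad} gives $h_f(t)\le c(t-1)$.

\begin{theorem}\label{thm:rd}
\begin{enumerate}[(i)]
\item A generator $f$ belongs to $\cS$ if and only if
\begin{equation}\label{eq:single}
\IC(X^n;\hat X^n)\ge\sum_{i=1}^n\RR_{f,i}\big(\E d_i(X_i,\hat X_i)\big)
\end{equation}
for all $n$, all independent $X_1,\dots,X_n$, all distortion functions $d_1,\dots,d_n$ and all $P_{\hat X^n|X^n}$.
\item Suppose that a code of blocklength $n$ with $M$ codewords achieves expected per-letter distortion at most $D$ on an i.i.d.\ source. Then
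\begin{equation}\label{eq:code}
n\RR_f(D)\le\bar h_f(M)\qquad\text{for every }f\in\cS .
\end{equation}
\end{enumerate}
\end{theorem}
The proof is in Section \ref{pf:rd}.

For $f\in\cF$, the positive concave function $1/f''$ is nondecreasing. So $f'$ is concave, and $\bar h_f=h_f$ by \eqref{eq:h}. In this case \eqref{eq:code} is the bound of \cite[Theorem 6]{MGY}.\footnote{That theorem also has a version for the notion in Remark \ref{rem:third}, which is no stronger. That notion is at most $\IC$, and for $f\in\cF$ the two entropies of a uniform variable agree, by symmetry and by the convexity in $Q_C$ shown in the proof of \cite[Theorem 4(ii)]{MGY}.} We now compare the two classes on a standard source.

\begin{theorem}\label{thm:qary}
Let $X$ be uniform on $q\ge2$ symbols, let $d$ be the Hamming distortion, and let $D=1-\delta/n$ with $0<\delta\le n$. Put
\[
m=\lceil\delta\rceil,\qquad \eta=\frac{\delta-m+1}{4},\qquad b=\frac{400\,m\ln q}{\eta},\qquad \rho=\frac{\eta q}{nb}.
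\]
\begin{enumerate}[(i)]
\item If $\delta\ge1$, then every $M\ge q^\delta$ satisfies $n\RR_f(D)\le h_f(M)$ for all $f\in\cF$.
\item If $q$ is large enough that $\rho\ge2$, then \eqref{eq:code} for $f=f_{b,\rho}$ implies
\[
M\ge\frac{\eta}{b^{m-1}}\Big(\frac{\eta q}{n}\Big)^m .
\]
\end{enumerate}
\end{theorem}
The proof is in Section \ref{pf:qary}.

\begin{remark}
Fix $n$ and $D$ and let $q\to\infty$. Part (ii) gives $\ln M\ge(\lceil\delta\rceil-o(1))\ln q$. This is asymptotically exact, since sending $\lceil\delta\rceil$ source symbols achieves distortion at most $D$. By part (i), for $\delta\ge1$ no choice of $f\in\cF$, even one depending on $q$, gives more than $\ln M\ge\delta\ln q$. The ratio $\lceil\delta\rceil/\delta$ tends to $2$ as $\delta\downarrow1$. For this symmetric source the correct exponent can also be found by counting Hamming balls. The theorem shows that the general single-letter bound reaches it over $\cS$ and cannot reach it over $\cF$ when $\delta>1$ is not an integer.
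\end{remark}

\section{Generalization error of learning algorithms}\label{sec:gen}

Let $X^n$ be an i.i.d.\ sample from $\mu$, let $\ell$ be a loss function, and put $L_\mu(w)=\E\ell(w,X_1)$. As in \cite{MGY}, define
\begin{align*}
\U_1^{I_f}(R)&=\sup_{P_{W|X^n}:\ I_f(X^n;W)\le R}\E\Big[L_\mu(W)-\frac1n\sum_{i=1}^n\ell(W,X_i)\Big],\\
\U_2^{I_f}(R)&=\sup_{P_{W|X_1}:\ I_f(X_1;W)\le R}\E\big[L_\mu(W)-\ell(W,X_1)\big].
\end{align*}
The first is the worst generalization error under an information constraint, and the second is its single-letter counterpart. The next result extends \cite[Theorem 14]{MGY} from $\cF$ to $\cS$ for $\IC$. It also covers $\IP$, which that theorem does not. It is proved in Section \ref{pf:cor}.

\begin{corollary}\label{cor:gen}
We have $\U_1^{I_f}(R)\le\U_2^{I_f}(R/n)$ for all $R\ge0$ if $I_f=\IC$ with $f\in\cS$, or if $I_f=\IP$ with $f\in\cSP$.
\end{corollary}

\section{Future work}\label{sec:future}
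\begin{itemize}
\item The converse in Theorem \ref{thm:rd}(i) uses an i.i.d.\ source but two different distortion functions. For a common distortion function, and for Corollary \ref{cor:gen}, we prove sufficiency only.
\item We do not identify the best $f\in\cS$ in \eqref{eq:code} for a general source.
\item We have not characterized the $AB$-property for the notion in Remark \ref{rem:third}.
\end{itemize}

\section{Proofs of the results}\label{sec:proofs}

All random variables below take finitely many values.

\subsection{Two lemmas}

In terms of the density $Z=dP_{12}/d(Q_1Q_2)$, superadditivity says that
\begin{equation}\label{eq:Z}
\E f(Z)\ge\E f(\E[Z|X_1])+\E f(\E[Z|X_2])
\end{equation}
whenever $X_1,X_2$ are independent and $Z=Z(X_1,X_2)\ge0$ has mean one. It suffices to check this for $Z>0$, as one can replace $Z$ by $(1-\epsilon)Z+\epsilon$ and let $\epsilon\downarrow0$.

\begin{lemma}[cf.\ \cite{GK}]\label{lem:sep}
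Let $\alpha,\beta$ be real functions on a set, with $\beta$ taking both signs. Suppose that $\E\alpha\ge0$ under every finitely supported distribution with $\E\beta=0$. Then $\alpha+\lambda\beta\ge0$ for some $\lambda\in\mathbb R$.
\end{lemma}
\begin{proof}
Point masses show that $\alpha\ge0$ wherever $\beta=0$. If $\beta(x)>0>\beta(y)$, the distribution on $\{x,y\}$ with $\E\beta=0$ gives $\alpha(x)/\beta(x)\ge\alpha(y)/\beta(y)$. Choose $-\lambda$ between the supremum of the right side and the infimum of the left side.
\end{proof}

\begin{lemma}\label{lem:group}
\begin{enumerate}[(i)]
\item $D_f$ is superadditive if \eqref{eq:superadd} holds whenever $Q_1,Q_2$ are uniform on a cyclic group $\mathbb Z_N$ and $P_{12}>0$.
\item In that setting, let $(X_1,X_2)\sim Q_1Q_2$ and $(N_1,N_2)\sim P_{12}$ be independent. Put $\hat X_i=X_i-N_i$ and $C=(\hat X_1,\hat X_2)$. For both $I_f=\IC$ and $I_f=\IP$,
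\[
I_f(X_1,X_2;C)=D_f(P_{12}\|Q_1Q_2),\qquad I_f(X_i;C)=D_f(P_i\|Q_i).
\]
\end{enumerate}
Consequently, the $AB$-property of either notion implies that $D_f$ is superadditive.
\end{lemma}
\begin{proof}
(i) If $X_1,X_2$ have rational probabilities, they are functions of independent uniform variables on some $\mathbb Z_N$, and passing to those variables changes no term of \eqref{eq:Z}. For general laws and $Z>0$, approximate by rational laws, renormalize $Z$, and use continuity.

(ii) The variable $C$ is independent of $(N_1,N_2)$, so the law of $(X_1,X_2)$ given $C$ is a translate of $P_{12}$. This gives the identities for $\IC$, and hence upper bounds for $\IP$. Under $Q_1Q_2Q_C$, for any $Q_C$, the pair $(X_1-\hat X_1,X_2-\hat X_2)$ is uniform. Applying data processing to this pair, or to one of its coordinates, gives the matching lower bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

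\emph{Sufficiency.} Let $f\in\cS$ and $Z>0$, and put $U=\E[Z|X_1]$ and $V=\E[Z|X_2]$. Then $\E T_U(Z)=\E f(U)$ and $\E T_V(Z)=\E f(V)$. Independence gives $\E(U-1)(V-1)=0$. Therefore
\[
\E f(Z)-\E f(U)-\E f(V)=\E\Delta_f(Z,U,V)\ge0 .
\]

\emph{Necessity.} Let $\mathcal E\subseteq(0,\infty)$ be the dense set on which $f$ is differentiable. Take a random pair $(U,Y)$ in $\mathcal E\times(0,\infty)$ with $\E U=1$, and write $y=\E Y$. Let $X_1=(U,Y)$, and let $X_2$ be an independent Bernoulli$(\epsilon)$ variable. For small $\epsilon>0$, put
\[
Z=Y\ \text{ if }X_2=1,\qquad Z=\frac{1-\epsilon y}{1-\epsilon}\,U\ \text{ if }X_2=0 .
\]
Then $\E Z=1$. Since $f\ge0$, inequality \eqref{eq:Z} gives
\[
\epsilon\,\E f(Y)+(1-\epsilon)\,\E f\Big(\frac{1-\epsilon y}{1-\epsilon}U\Big)\ge\E f\big(U+\epsilon(Y-yU)\big)+\epsilon f(y).
\]
The two sides agree at $\epsilon=0$. Comparing their derivatives there, we obtain
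\begin{equation}\label{eq:breg}
\E\big[f(Y)-T_U(Y)\big]\ge f(\E Y).
\end{equation}

Fix $v>0$. Since $f(\E Y)\ge\E T_v(Y)$, Lemma \ref{lem:sep} applies on $\mathcal E\times(0,\infty)$ with $\alpha(u,z)=f(z)-T_u(z)-T_v(z)$ and $\beta(u,z)=u-1$. It gives a real number $\lambda(v)$ such that
\begin{equation}\label{eq:lam}
f(z)-T_u(z)-T_v(z)+\lambda(v)(u-1)\ge0
\end{equation}
for all $z>0$ and $u\in\mathcal E$. By right continuity of $f'$, this holds for all $u>0$.

It remains to identify $\lambda$. Setting $z=v$ gives
\[
\lambda(v)(u-1)\ge T_u(v)\ge f'(u)(v-u).
\]
Let $r(u)=f'(u)/(u-1)$, and take any $v_-<1<v_+$. Apply the last inequality with $v=v_\pm$, divide by $(u-1)(v-u)$, and let $u\to1$ from each side. Keeping track of signs, we get
\[
\limsup_{u\downarrow1}r(u)\le\frac{\lambda(v_+)}{v_+-1}\le\liminf_{u\uparrow1}r(u)\le\limsup_{u\uparrow1}r(u)\le\frac{\lambda(v_-)}{v_--1}\le\liminf_{u\downarrow1}r(u).
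\]
All these quantities must be equal. So $c=f''(1)$ exists, and $\lambda(v)=c(v-1)$ for every $v\ne1$. Now \eqref{eq:lam} says that $\Delta_f(z,u,v)\ge0$ for $v\neq1$. Finally, $\Delta_f(z,u,1)=f(z)-T_u(z)\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:supermod}}\label{pf:supermod}

Supermodularity for $f\in\cF$ is \cite[Proposition 1]{MGY}. Conversely, assume \eqref{eq:supermod} and fix $s>0$. Let $Z(X_1,X_2)>0$ have mean one, and let $X_3$ be an independent Bernoulli$(p)$ variable with $0<p<\min\{1,1/s\}$. Apply \eqref{eq:supermod} to the density that equals $sZ$ when $X_3=1$ and $(1-ps)/(1-p)$ when $X_3=0$. The contributions of $X_3=0$ cancel, leaving
\[
\E f(sZ)+f(s)\ge\E f(s\E[Z|X_1])+\E f(s\E[Z|X_2]).
\]
This is \eqref{eq:Z} for the generator $f_s(u)=f(su)-T_s(su)$. By Theorem \ref{thm:main}, $f_s''(1)$ exists and is positive. As $s$ was arbitrary, $f$ is twice differentiable with $f''>0$.

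Now take any positive pair $(U,Y)$ and set $s=\E U$. Inequality \eqref{eq:breg} for $f_s$ and $(U/s,Y/s)$ reads
\[
\E\big[f(Y)-T_U(Y)\big]\ge f(\E Y)-T_{s}(\E Y).
\]
Put $w=1/f''$ and $Y=U+\epsilon w(U)$. Divide by $\epsilon^2/2$ and let $\epsilon\downarrow0$. Taylor's formula gives $\E w(U)\ge(\E w(U))^2/w(\E U)$, that is, $\E w(U)\le w(\E U)$. Hence $w$ is concave. \qed

\subsection{Proof of Proposition \ref{prop:stair}}\label{pf:stair}

Let $a_j=b\rho^j$, so that $a_1\ge8$. Write $f_{b,\rho}=f_0+\frac b{200}g$, where $g(u)=\sum_{j\ge1}(u-a_j)_+$. Note that $\Delta_f$ is linear in $f$. For the generator $\Lambda(\frac{1+u}2)$ it equals $\Delta_\Lambda(\frac{1+z}2,\frac{1+u}2,\frac{1+v}2)$. Thus \eqref{eq:KL} gives
\[
\Delta_{f_0}(z,u,v)\ge\big(\sqrt z-\sqrt{uv}\big)^2+\Big(\sqrt{1+z}-\sqrt{(1+u)(1+v)/2}\Big)^2\ge0 .
\]
If $u<a_1$ or $v<a_1$, then one of the two tangents of $g$ is zero. Hence $\Delta_g\ge0$, and there is nothing more to prove.

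Suppose that $a_i\le u<a_{i+1}$ and $a_j\le v<a_{j+1}$ with $i,j\ge1$. As $u,v\ge8$, we have $\sqrt{(1+u)(1+v)/2}\le0.8\sqrt{uv}$. If $\sqrt z\le0.9\sqrt{uv}$, the first square above is at least $uv/100$, and otherwise the second one is. So $\Delta_{f_0}\ge uv/100$. On the other hand, $g(z)\ge\sum_{l\le i+j}(z-a_l)$, and therefore
\[
\Delta_g\ge\sum_{l\le i+j}(z-a_l)-\sum_{l\le i}(z-a_l)-\sum_{l\le j}(z-a_l)\ge-\sum_{l\le i+j}a_l\ge-2a_{i+j}=-\frac{2a_ia_j}{b}\ge-\frac{2uv}{b}.
\]
Hence $\Delta_{f_0}+\frac b{200}\Delta_g\ge0$, and $f_{b,\rho}\in\cS$. It is not in $\cF$ because it is not differentiable at $a_1$. \qed

\subsection{Proof of Theorem \ref{thm:ckz}}\label{pf:ckz}

We have $\IC(A,B;C)=\sum_jP_C(j)D_f(P_{AB|C=j}\|P_AP_B)$, with similar formulas for the other two terms of \eqref{eq:AB}. For $f\in\cS$, apply Theorem \ref{thm:main} for each $j$. The converse follows from Lemma \ref{lem:group} and Theorem \ref{thm:main}. \qed

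\subsection{Proof of Theorem \ref{thm:pv}}\label{pf:pv}

\subsubsection*{Consequences of \eqref{eq:PV}}
Let $f\in\cSP$. Taking $z=u=v$ gives $\kappa(u)^2+cf(u)\le c^2(u-1)^2$. Thus $|\kappa(u)|\le c|u-1|$ and $f(0)<\infty$. Also $f(0)>0$, since $c>0$. For $v<1$, convexity gives $0\le-vf'(v)\le f(0)-f(v)$, so $k(v)\to-f(0)$ as $v\downarrow0$. Letting $z\downarrow0$ and then $v\downarrow0$ in \eqref{eq:PV2} yields
\[
-f(0)\le-uf(0)+k(u)f(0)/c,
\]
which says that $\kappa(u)\ge0$. Hence $\Delta_f\ge0$ and $f\in\cS$.

For $u\ge1$ we now have $c(u-1)\le k(u)\le2c(u-1)$. Since $(f(u)/u)'=k(u)/u^2$ and $(\Lambda(u)/u)'=(u-1)/u^2$, integration from $1$ gives \eqref{eq:growth}.

\subsubsection*{Necessity}
Assume the $AB$-property. By Lemma \ref{lem:group} and Theorem \ref{thm:main}, $f\in\cS$. In particular $c>0$, $f$ vanishes only at $1$, and $k(u)=c(u-1)+o(|u-1|)$ takes both signs. For a positive random variable $Z$, define
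\[
J(Z)=\inf_{x>0}x\,\E f(Z/x).
\]
Functionals of this form arise from shortfall risk measures; see \cite{La}.

Let $X_1,X_2$ be independent, let $Z=Z(X_1,X_2)>0$, and let $C$ be a bit with $\mathbb P[C=1|X_1,X_2]=\epsilon Z$. Writing $Q_C(1)=\epsilon x$, we have
\[
\IP(X_1,X_2;C)=\inf_{0<x<1/\epsilon}\Big\{\epsilon x\,\E f(Z/x)+(1-\epsilon x)\,\E f\Big(\frac{1-\epsilon Z}{1-\epsilon x}\Big)\Big\}.
\]
The second term is nonnegative, and by \eqref{eq:quad} it is $O(\epsilon^2)$ for each fixed $x$. So $\IP(X_1,X_2;C)/\epsilon\to J(Z)$ as $\epsilon\downarrow0$. The same argument applies to $\IP(X_i;C)$, and we conclude that
\begin{equation}\label{eq:J}
J(Z)\ge J(\E[Z|X_1])+J(\E[Z|X_2]).
\end{equation}

Next take a positive pair $(U,Y)$ with $\E k(U)=0$, and put $s=\E U$ and $y=\E Y$. Let $X_1=(U,Y)$, and let $X_2$ be an independent Bernoulli$(\epsilon)$ variable. Let $Z=Y$ if $X_2=1$, and $Z=U$ otherwise. Choosing $x=1$ gives
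\[
J(Z)\le(1-\epsilon)\E f(U)+\epsilon\E f(Y).
\]
For $G=\E[Z|X_1]=(1-\epsilon)U+\epsilon Y$ and any $x>0$, the condition $\E k(U)=0$ gives
\[
x\,\E f(G/x)\ge x\,\E T_U(G/x)=\E[Gf'(U)]=(1-\epsilon)\E f(U)+\epsilon\E[Yf'(U)].
\]
Substituting both bounds in \eqref{eq:J}, we get
\[
\E\big[f(Y)-Yf'(U)\big]\ge\inf_{x>0}\Big\{xf(y/x)+\frac{1-\epsilon}{\epsilon}\,xf(s/x)\Big\}.
\]
The nonnegative convex function $x\mapsto xf(s/x)$ vanishes only at $s$, so it is bounded away from zero outside each neighbourhood of $s$. As $\epsilon\downarrow0$, the right side therefore tends to $sf(y/s)$. For every $v>0$ this limit is at least $sT_v(y/s)=\E[Yf'(v)-Uk(v)]$.

Lemma \ref{lem:sep} with $\beta(u,z)=k(u)$ now gives $\lambda(v)$ such that
\[
f(z)-z\big(f'(u)+f'(v)\big)+uk(v)+\lambda(v)k(u)\ge0\qquad\text{for all }z,u>0 .
\]
At $z=v$ this reads $(u-1)k(v)-vf'(u)+\lambda(v)k(u)\ge0$. The left side vanishes at $u=1$ and is differentiable there, so its derivative $k(v)-cv+c\lambda(v)$ is zero. Thus $\lambda(v)=v-k(v)/c$, and we obtain \eqref{eq:PV2}.

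\subsubsection*{Sufficiency}
Let $f\in\cSP$. Both \eqref{eq:AB} and \eqref{eq:PV} are unaffected when $f$ is multiplied by a positive constant, so assume $c=1$. Let $F(s)=\sup_{z>0}\{sz-f(z)\}$. This function is convex and nondecreasing, and it is finite by \eqref{eq:growth}. We claim that for all real $s,t$ and all $u\in\partial F(s)$, $v\in\partial F(t)$,
\begin{equation}\label{eq:dual}
F(s+t)\le uF(t)+vF(s)-F(s)F(t),\qquad u\le1+F(s).
\end{equation}

Suppose first that $u,v>0$. Then $s\in\partial f(u)$ and $F(s)=us-f(u)$, and likewise for $t$. If $s=f'(u)$ and $t=f'(v)$, the two claims are \eqref{eq:PV2} and $\kappa\ge0$. Taking limits from the left allows either derivative to be replaced by the left derivative. For fixed $z,u,v$, the inequalities are affine in each of the two slopes, so they extend to all of $\partial f(u)\times\partial f(v)$.

If $u=0$, then $s\le f'(0^+)$ and $F(s)=-f(0)$. Apply the previous case to $\tilde u>0$ and $\tilde s=f'(\tilde u)\ge s$, use $F(s+t)\le F(\tilde s+t)$, and let $\tilde u\downarrow0$. The case $v=0$ then follows in the same way. This proves \eqref{eq:dual}.

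\begin{lemma}\label{lem:shift}
Let $\phi,\xi$ be independent real random variables with $\E F(\phi)=\nu_1$ and $\E F(\xi)=\nu_2$, where $0\le\nu_1\le\nu_2$. Then $\E F(\phi+\xi-\nu_1)\le\nu_2$.
\end{lemma}
\begin{proof}
Put $H(r)=\E F(\xi-r)$ and $p(r)=\E F'(\xi-r)$. By \eqref{eq:dual}, $\E F'(\phi)\le1+\nu_1$ and $p(r)\le1+H(r)$. Whenever $H(r)\ge0$, independence and \eqref{eq:dual} give
\[
\E F(\phi+\xi-r)\le\big(\E F'(\phi)-\nu_1\big)H(r)+\nu_1p(r)\le H(r)+\nu_1p(r).
\]
If $H(\nu_1)\ge0$, take $r=\nu_1$. By convexity of $F$, the right side is then at most $H(0)=\nu_2$. Otherwise, by continuity, $H(r)=0$ for some $r\in[0,\nu_1)$. For this $r$ we have $p(r)\le1$, so
\[
\E F(\phi+\xi-\nu_1)\le\E F(\phi+\xi-r)\le\nu_1\le\nu_2 .\qedhere
\]
\end{proof}

Let $A,B$ be independent, and assume for now that $P_{C|AB}>0$. Then $\IP(A;C)$ is the infimum of $\sum_j\Gamma_j(Q_C(j))$, where $\Gamma_j(x)=x\,\E f(P_{C|A}(j|A)/x)$. Each $\Gamma_j$ is convex and nonnegative, and by \eqref{eq:growth} it tends to infinity as $x\downarrow0$. So there are a strictly positive minimizer $Q$ and a Lagrange multiplier $\nu_1$ such that $-\nu_1\in\partial\Gamma_j(Q(j))$ for every $j$.

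Write $U(a,j)=P_{C|A}(j|a)/Q(j)$. For $w>0$, the subgradients of $x\mapsto xf(w/x)$ are the numbers $f(w/x)-sw/x=-F(s)$ with $s\in\partial f(w/x)$. By the sum rule for subdifferentials, there exist $\phi(a,j)\in\partial f(U(a,j))$ with
\[
\E F(\phi(A,j))=\nu_1\qquad\text{for every }j .
\]
Since $f(U)=U\phi-F(\phi)$, it follows that
\[
\IP(A;C)=\E\phi(A,C)-\nu_1 .
\]
Moreover, $1=\sum_jQ(j)\E U(A,j)\le1+\nu_1$ by \eqref{eq:dual}, so $\nu_1\ge0$. In the same way we obtain $\xi$ and $\nu_2\ge0$ with $\E F(\xi(B,j))=\nu_2$ for every $j$ and $\IP(B;C)=\E\xi(B,C)-\nu_2$.

By symmetry, assume $\nu_1\le\nu_2$. For any $Q_C$, the inequality $f(z)\ge sz-F(s)$ and Lemma \ref{lem:shift} give
\begin{align*}
D_f(P_{ABC}\|P_AP_BQ_C)&\ge\E\big[\phi(A,C)+\xi(B,C)-\nu_1\big]-\sum_jQ_C(j)\,\E F\big(\phi(A,j)+\xi(B,j)-\nu_1\big)\\
&\ge\E\phi(A,C)+\E\xi(B,C)-\nu_1-\nu_2\\
&=\IP(A;C)+\IP(B;C).
\end{align*}
This proves \eqref{eq:AB} for positive channels.

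In general, apply this to $(1-\epsilon)P_{C|AB}+\epsilon P_C$, which is positive on the support of $P_C$. This channel is a post-processing of $C$, so the left side of \eqref{eq:AB} does not increase. Each term on the right is lower semicontinuous in the channel, being the minimum over a compact simplex of the jointly lower semicontinuous function $D_f$. (Here $D_f=\infty$ when absolute continuity fails, in agreement with \eqref{eq:growth}.) Letting $\epsilon\downarrow0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rd}}\label{pf:rd}

Proof of (i): If $f\in\cS$, then Theorem \ref{thm:ckz}, induction and data processing give
\begin{equation}\label{eq:chain}
\IC(X^n;\hat X^n)\ge\sum_i\IC(X_i;\hat X^n)\ge\sum_i\IC(X_i;\hat X_i),
\end{equation}
which implies \eqref{eq:single}.

For the converse, take the source and channel of Lemma \ref{lem:group}(ii). Put $g_i=P_i/Q_i$ and $d_i(x,\hat x)=-f'(g_i(x-\hat x))$. The distortion of this channel in coordinate $i$ is $D_i=-\E_{Q_i}[g_if'(g_i)]$. Let $\tilde X$ be any reconstruction of $X_i$ with distortion at most $D_i$, and let $\tilde g$ be the density of $X_i-\tilde X$ with respect to $Q_i$. The distortion constraint says that $\E_{Q_i}[f'(g_i)(\tilde g-g_i)]\ge0$. By data processing and convexity,
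\[
\IC(X_i;\tilde X)\ge\E_{Q_i}f(\tilde g)\ge\E_{Q_i}\big[f(g_i)+f'(g_i)(\tilde g-g_i)\big]\ge D_f(P_i\|Q_i).
\]
Hence $\RR_{f,i}(D_i)\ge D_f(P_i\|Q_i)$. By Lemma \ref{lem:group}, inequality \eqref{eq:single} implies that $D_f$ is superadditive, and so $f\in\cS$.

\medskip
Proof of (ii): By \eqref{eq:chain} and convexity in the channel, applied to the average of the channels $P_{\hat X_i|X_i}$, we have $\IC(X^n;\hat X^n)\ge n\RR_f(D)$. Let $K$ be the message, with nonzero probabilities $p_j$. There are at most $M$ of these. Data processing and Jensen's inequality give
\[
\IC(X^n;\hat X^n)\le\IC(K;K)=\sum_jp_jh_f(1/p_j)\le\bar h_f(M).
\]
Together these prove \eqref{eq:code}. \qed

\subsection{Proof of Theorem \ref{thm:qary}}\label{pf:qary}

Proof of (i): Let $f\in\cF$. Consider the channel that outputs $X$ with probability $\delta/n$ and an independent uniform symbol otherwise. Its distortion is at most $D$. By convexity in the channel,
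\[
n\RR_f(D)\le\delta\,\IC(X;X)=\delta h_f(q).
\]
Since $1/f''$ is positive and concave, $uf''(u)$ is nondecreasing. Hence $s\mapsto f'(e^s)$ is convex, and by \eqref{eq:h} so is $s\mapsto h_f(e^s)$. The latter function is nondecreasing and vanishes at $s=0$. As $\delta\ge1$, we get $\delta h_f(q)\le h_f(q^\delta)\le h_f(M)$.

\medskip
Proof of (ii): The claimed bound is at most $q^m$, so we may assume $M\le q^m$. Let $f=f_{b,\rho}$, $a_j=b\rho^j$ and $\omega=b/200$. Then $a_1=\eta q/n$ and $2\ln M\le\omega\eta$.

Take any test channel with distortion at most $D$, and let $L$ be the density of $P_{X\hat X}$ with respect to $P_XP_{\hat X}$. The event $\{X=\hat X\}$ has probability at least $\delta/n$ under the first law and exactly $1/q$ under the second. Since $f(u)\ge\omega(u-a_1)_+$,
\[
\IC(X;\hat X)\ge\omega\,\E_{P_XP_{\hat X}}\big[(L-a_1)\mathbf 1\{X=\hat X\}\big]\ge\omega\Big(\frac\delta n-\frac{a_1}{q}\Big).
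\]
Thus $n\RR_f(D)\ge\omega(\delta-\eta)$.

To bound $\bar h_f$, use $2\Lambda(\frac{1+u}2)\le\Lambda(u)$ and $h_\Lambda(t)=\ln t$. As $(1-a/t)_+\le\min\{1,t/a\}$ and $\rho\ge2$,
\[
h_f(t)\le2\ln t+\omega\sum_{j\ge1}\Big(1-\frac{a_j}{t}\Big)_+\le2\ln t+\omega\Big(m-1+\frac{2t}{a_m}\Big).
\]
The last expression is concave and nondecreasing, so it also bounds $\bar h_f$. Now \eqref{eq:code} gives
\[
\delta-\eta\le\eta+m-1+\frac{2M}{a_m}.
\]
Since $\delta-m+1=4\eta$, we conclude that $M\ge\eta a_m=\eta a_1^m/b^{m-1}$. \qed

\subsection{Proof of Corollaries \ref{cor:sanov} and \ref{cor:gen}}\label{pf:cor}

Both arguments follow \cite{MGY}, with our characterizations in place of supermodularity.

For Corollary \ref{cor:sanov}, let $\tilde P$ be $P^{\otimes n}$ conditioned on $\frac1n\sum_iX_i\ge\delta$. Then $D_f(\tilde P\|P^{\otimes n})=h_f(1/\gamma)$. By symmetry, all marginals of $\tilde P$ equal one law $Q$, and $\E_QX\ge\delta$. Theorem \ref{thm:main} and induction give $D_f(\tilde P\|P^{\otimes n})\ge nD_f(Q\|P)$.

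For Corollary \ref{cor:gen}, suppose $I_f(X^n;W)\le R$. Theorem \ref{thm:ckz} or Theorem \ref{thm:pv}, with induction, gives $\sum_iI_f(X_i;W)\le R$. By convexity, the channel $\frac1n\sum_iP_{W|X_i}$ with input law $\mu$ has $f$-information at most $R/n$. Its value in the problem defining $\U_2^{I_f}$ equals the generalization error of $P_{W|X^n}$. \qed

\end{document}
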